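\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DKL}{\mathcal{D}_{\mathrm{KL}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{Domain Sparsification for Matroid Intersection\\ without Entropic Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

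\begin{document}
\maketitle

\begin{abstract}
We show that a random common basis of two arbitrary rank $k$ matroids can be approximately sampled by looking at only $O(k^2\log^2k)$ elements, drawn independently according to their marginals, however large the ground set is. The same sample preserves the number of common bases. More generally, this holds for any distribution with a log-concave generating polynomial conditioned on any matroid constraint. The bound is optimal for such sampling schemes up to logarithmic factors. Earlier domain sparsification theorems rely on high-dimensional expansion. Matroid intersections can have the worst possible entropic independence, and on $n$ elements those theorems give only $n^{1-1/k}\cdot\poly(k)$.

We also give a preprocessing algorithm that runs in time $n\cdot\poly(k,\log n)$, using the recent FPRAS for common bases on sparsified instances only. After it, each random common basis costs $\poly(k,\log n)$ time, and the number of common bases can be estimated to relative error $\epsilon$ in total time $(n+1/\epsilon^2)\cdot\poly(k,\log(n/\epsilon))$. Our results cover Strongly Rayleigh measures under partition constraints with any number of parts, matroid-constrained determinantal point processes, and products of two determinantal point processes.
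\end{abstract}

\section{Introduction}

Many fast algorithms begin by replacing their input with a small reweighted random part of it. Domain sparsification does this for the task of sampling from a distribution $\mu$ on $\binom{[n]}{k}$, where $k$ is much smaller than $n$. One draws a few elements of $[n]$ according to the marginals of $\mu$, and then samples a $k$-set from among those elements only. How many elements are needed?

For a uniformly random basis of a matroid, and more generally when the generating polynomial $g_\mu(z)=\sum_S\mu(S)\prod_{i\in S}z_i$ is log-concave, Anari and Derezi\'nski \cite{AD20} showed that $O(k^2)$ elements suffice. Anari, Derezi\'nski, Vuong, and Yang \cite{ADVY22} related the question to high-dimensional expansion. They proved that $n^{1-\alpha}\cdot\poly(k)$ elements suffice when $\mu$ is $(1/\alpha)$-entropically independent, and that the exponent of $n$ cannot be improved in general. The basic obstacle is a distribution that picks one of $n/k$ disjoint blocks of size $k$. A random set of elements contains no complete block until its size is about $n^{1-1/k}$.

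Now take a cycle of length $2k$, replace every edge by many parallel copies, and choose a uniformly random perfect matching. The matching uses either the even positions of the cycle or the odd ones, and any single edge reveals which. Consequently the parameter of entropic independence is $1/\alpha=k$, just as for the disjoint blocks, and the bound above is $n^{1-1/k}\cdot\poly(k)$. Yet a random set of $O(k\log k)$ edges already contains perfect matchings of both kinds. The elements of a sample are rigidly tied together, but only two alternatives compete.

Perfect matchings in a bipartite graph are the common bases of two partition matroids. For graphs there is a simple reason why $n$ does not matter: apart from parallel copies, there are at most $k^2$ edges. General matroids of rank $k$ can have arbitrarily many elements no two of which are parallel, so this reason disappears. We prove that the answer is nevertheless $k^2$, up to logarithms.

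As in prior work, the sparsified distribution is obtained from an external field $\lambda\in\R_{\ge0}^n$:
\[ \lambda\star\mu(S)\propto\mu(S)\prod_{i\in S}\lambda_i. \]

\begin{theorem}\label{thm:main}
Let $\mu(S)\propto f(S)h(S)$ be a probability distribution on $\binom{[n]}{k}$, where $f$ has a log-concave generating polynomial, and $h$ is either the indicator of the bases of a matroid or a Strongly Rayleigh measure. Let $p_1,\dots,p_n>0$ satisfy
\[ p_i\ge\P_{S\sim\mu}[i\in S]\qquad\text{and}\qquad p_1+\dots+p_n=O(k). \]
For every $\epsilon\in(0,1/2)$ there is $t=O(k\epsilon^{-2}\log^2(k/\epsilon))$, depending only on $k$ and $\epsilon$, with the following property. Draw independent Poisson variables $T_i$ with means $tp_i$, and set $\lambda_i=T_i/(tp_i)$. Then:
\begin{enumerate}
\item The expected number of nonzero entries of $\lambda$ is $O(k^2\epsilon^{-2}\log^2(k/\epsilon))$.
\item Averaged over $\lambda$, a sample of $\lambda\star\mu$ is within total variation distance $\epsilon$ of $\mu$.
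\item The partition function is preserved: $\E\,|g_\mu(\lambda)-1|\le\epsilon$.
\end{enumerate}
\end{theorem}

In the second item, the outcome $g_\mu(\lambda)=0$ counts as an error. Only single-element marginals are used, and constant-factor estimates of them are enough.

The quadratic dependence on $k$ is necessary, already for two partition matroids. We show in Section~\ref{sec:lower} that $\Omega(k^2/\log k)$ draws from the marginals may be needed just to see one common basis. Moreover, whatever sampling rates are used, the Markov chain version of intermediate sampling with $D\ge k$ draws per step may need $\exp(\Omega(k^2/D))$ steps to mix. This separates intersections from a single Strongly Rayleigh measure, for which domains of size $\tilde O(k)$ and $\tilde O(1)$ steps suffice \cite{ALV22}.

Our second result turns sparsification into an algorithm that needs no marginals as input and reaches high accuracy. It applies to a larger class. Write $h^*(S)=h([n]\setminus S)$ for the complement of $h$.

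\begin{definition}\label{def:intersection}
A probability distribution $\mu\propto fh$, with $f,h:\binom{[n]}{k}\to\R_{\ge0}$, is a \emph{log-concave intersection} if $g_f$ and $g_{h^*}$ are log-concave.
\end{definition}

This includes the distributions in Theorem~\ref{thm:main}, because matroids and Strongly Rayleigh measures are closed under complementation. Chen and Liu \cite{CL26} recently gave an FPRAS for the partition function of any log-concave intersection. We call their algorithm only on ground sets of size $\poly(k)$.

\begin{theorem}\label{thm:algorithm}
Let $\mu\propto fh$ be a log-concave intersection. Suppose that we have evaluation oracles for $f$ and $h$, one set $S_0\in\supp(\mu)$, and a bound $R$ on the ratio of any two nonzero values of $f$, and of any two nonzero values of $h$. In time $n\cdot\poly(k,\log(nR/\delta))$, and with probability at least $1-\delta$, we can compute
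\begin{enumerate}
\item marginal estimates $p_i$ as in Theorem~\ref{thm:main}, and
\item sampling rates for which intermediate sampling, with $O(k^4)$ expected draws per step, is within distance $2^{-j}$ of $\mu$ after $j$ steps from any starting state.
\end{enumerate}
Each subsequent sample within total variation distance $\epsilon$ of $\mu$ takes time $\poly(k,\log(nR/\epsilon))$.
\end{theorem}

\begin{corollary}\label{cor:counting}
In the setting of Theorem~\ref{thm:algorithm}, we can estimate $\sum_Sf(S)h(S)$ to relative error $\epsilon$, with probability at least $3/4$, in time
\[ (n+1/\epsilon^2)\cdot\poly(k,\log(nR/\epsilon)). \]
In particular, the common bases of two rank $k$ matroids given by independence oracles can be approximately counted in time $(n+1/\epsilon^2)\cdot\poly(k,\log(n/\epsilon))$.
\end{corollary}

\begin{remark}
Time counts arithmetic operations and oracle calls. The bound in \cite{CL26} for common bases is $\tilde O(n^{13}/\epsilon^2)$. Corollary~\ref{cor:counting} has the same form as the bound of \cite{AD20} for one matroid, and a linear dependence on $n$ is needed even for $k=1$. The polynomial in $k$ is large, so the gain is in the regime $k\ll n$. The proof of Theorem~\ref{thm:main} does not use any counting algorithm.
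\end{remark}

\subsection{Applications}

Theorems~\ref{thm:main} and~\ref{thm:algorithm} apply to all of the following distributions, with arbitrary external fields.

\begin{example}
Let $\mu$ be uniform over the common independent sets of size $k$ of two matroids of any rank. Truncating both matroids to rank $k$ turns these sets into common bases. Special cases include $k$-edge forests with distinct edge colors, $k$-edge branchings in a digraph, and linearly independent systems of representatives.
\end{example}

\begin{example}
Let $\mu_0$ be Strongly Rayleigh, or just log-concave. Partition $[n]$ into $A_1,\dots,A_c$ and condition $\mu_0$ on $|S\cap A_j|=k_j$ for every $j$ \cite{CDKSV17}. For Strongly Rayleigh $\mu_0$ and $c=O(1)$, this is one of the three main applications in \cite{ADVY22}, where the domain size is $n^{1-\alpha}\cdot\poly(k)$ with $\alpha$ depending on $c$. A conjecture in that paper predicts that higher-order marginals reduce the size to $\poly(k)$. For this family, Theorem~\ref{thm:main} gives $\tilde O(k^2)$ from first-order marginals, for every $c$. The partition constraint can be replaced by any matroid.
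\end{example}

\begin{example}
For positive semidefinite $L$ and $L'$, let $\mu(S)\propto\det(L_{S,S})\det(L'_{S,S})$. Both factors are Strongly Rayleigh \cite{BBL09}. We can also take $\mu(S)\propto\det(L_{S,S})^\beta$ with $1<\beta\le2$, because $f(S)=\det(L_{S,S})^{\beta-1}$ has a log-concave generating polynomial \cite{ALOV19}. The range $\beta\le1$ was covered by \cite{AD20}.
\end{example}

\subsection{Related Work}

\subsubsection*{Intermediate Sampling and Domain Sparsification}

Intermediate sampling was developed for determinantal point processes \cite{Der19,DCV19}, and then extended to log-concave polynomials \cite{AD20} and to entropically independent distributions \cite{AJKPV21,ADVY22}. Anari, Liu, and Vuong \cite{ALV22} obtained nearly linear domain size for Strongly Rayleigh measures. Anari \cite{Ana26} improved the fractional log-concavity parameter of sector-stable distributions, which improves the power of $n$ in \cite{ADVY22} but does not remove it. All of these results assume some form of expansion for $\mu$ itself. Our assumptions concern the two factors of $\mu$.

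\subsubsection*{Matroid Intersection}

Sparsifiers that keep a nearly maximum common independent set are known \cite{CLSSW19,HS23}. They are not designed to keep a common basis or to preserve a distribution. Goel, Kapralov, and Khanna \cite{GKK09} determined, up to logarithmic factors, the uniform sampling rate that keeps a perfect matching in a regular bipartite graph. Our first lower bound is a variant of their construction.

On the counting side, Anari, Oveis Gharan, and Vinzant \cite{AOV21} approximated the number of common bases within $2^{O(k)}$, building on the capacity method \cite{Gur06,AO17,SV17}. Their inequality is a main tool here. An FPRAS was found in 2026 by OpenAI \cite{OAI26} and by Chen and Liu \cite{CL26}. The case of two partition matroids is due to Jerrum, Sinclair, and Vigoda \cite{JSV04}.

\subsection{Overview of Techniques}

Call a random set $S$ \emph{$q$-spread} if $\P[B\subseteq S]\le\prod_{i\in B}q_i$ for all $B$. Spread distributions are easy to sparsify. A random common basis need not be spread with respect to a constant multiple of its marginals, since it may contain a strongly correlated core. Our main estimate, Lemma~\ref{lem:entropy}, limits the size of such cores: a core of expected size $s$ can save only $\log(O(k/s))$ nats of entropy per element, compared with independent elements. To prove it, we consider pairs of sets, one weighted by $f$ and the other by $h$, that are only required to agree on a part. These pairs have a log-concave generating polynomial. Applying the inequality of \cite{AOV21} to it loses a factor $2^{O(s)}$, in place of the $2^{O(k)}$ lost in counting.

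We then split $S$ into layers by repeatedly extracting maximal correlated cores. This peeling step follows density-restoring partitions \cite{GPW17} and spread approximations \cite{KZ22}. Layer $j$ is $O(2^jp)$-spread and, by the entropy estimate, has expected size $O(k/2^j)$. So every layer needs the same oversampling factor, about $k$. We finish by showing that a sample of $\mu$ planted among the random elements cannot be detected, a viewpoint taken from \cite{MNSZ22}.

For Theorem~\ref{thm:algorithm} we study an $n\times n$ matrix $K$ that plays the role of the ratios of near-perfect to perfect matchings in \cite{JSV04}. We show that $K$ is dominated entrywise by a rank one matrix of trace $O(k^3)$, whose diagonal gives the sampling rates. Any such bound lets us estimate $K$ on sparsified instances, accurately enough to compute a fresh bound. This allows us to maintain the bound along a cooling schedule, in the spirit of \cite{JSV04,AD20}.

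\section{Preliminaries}

Products, quotients and inequalities of vectors are entrywise, as are inequalities of matrices. We write $z^S=\prod_{i\in S}z_i$ for a set $S$, and $z^x=\prod_iz_i^{x_i}$ for a vector $x$, with $0^0=1$. Terms of the form $x_i\log(\cdot)$ with $x_i=0$ are zero. The indicator vector of $S$ is $\one_S$, and $H$ denotes Shannon entropy in nats.

\subsection{Log-Concave Polynomials}

Let $\mathcal L$ be the class of Lorentzian polynomials, together with $0$. We only need the following facts \cite{AOV21,ALOV19,BH20,ALOVV21}.
\begin{itemize}
\item Members of $\mathcal L$ are homogeneous, have nonnegative coefficients, and are log-concave on the nonnegative orthant. For multiaffine polynomials the converse holds too.
\item $\mathcal L$ contains the basis generating polynomial of every matroid, and the generating polynomial of every homogeneous Strongly Rayleigh measure.
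\item $\mathcal L$ is closed under products, nonnegative linear substitutions, derivatives in nonnegative directions, and taking the multiaffine part.
\item The Hessian of a quadratic in $\mathcal L$ has at most one positive eigenvalue.
\end{itemize}
A measure is Strongly Rayleigh if its generating polynomial is real stable. This property is preserved by external fields and complementation, and it implies $\P[i\in S\mid J\subseteq S]\le\P[i\in S]$ for $i\notin J$ \cite{BBL09}.

We use two inequalities from \cite{AOV21}.

\begin{lemma}\label{lem:jensen}
Let $G(z)=\sum_VG_Vz^V$ have nonnegative coefficients and be log-concave on $\R_{\ge0}^n$. Let $V$ be a random set with marginals $y$, and let $z\ge0$ be positive wherever $y$ is. Then
\[ \log G(z)\ge\E\log G_V+\sum_iy_i\log(z_i/y_i). \]
\end{lemma}
\begin{proof}
Let $z'_i=z_i/y_i$ for $i\in V$, and $z'_i=0$ otherwise. Then $\E z'\le z$ and $G(z')\ge G_V(z/y)^V$. Now use monotonicity of $G$ and Jensen's inequality.
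\end{proof}

\begin{lemma}[{\cite[Section 7]{AOV21}}]\label{lem:capacity}
Let $P\in\mathcal L$ be multiaffine in $a_1,\dots,a_n,y_1,\dots,y_n$, and let $x\in[0,1]^n$. Then
\[ \inf_{a,y>0}\frac{P(a,y)}{a^xy^{\one-x}}\le\prod_i\Big(\frac{e^2}{x_i}\Big)^{x_i}\cdot\sum_{U\subseteq[n]}\big(\text{coefficient of }a^Uy^{[n]\setminus U}\text{ in }P\big). \]
\end{lemma}

A proof is included in Section~\ref{sec:proofs}. Our base algorithm is the following.

\begin{theorem}[{\cite{CL26}}]\label{thm:base}
Let $f,h:\binom{[n]}{k}\to\R_{\ge0}$ be such that $g_f$ and $g_{h^*}$ are log-concave. Given evaluation oracles, one set in the support of each function, and a bound $R$ as in Theorem~\ref{thm:algorithm}, one can estimate $\sum_Sf(S)h(S)$ to relative error $\epsilon$, with probability at least $3/4$, in time $\poly(n,\log R,1/\epsilon)$.
\end{theorem}

These hypotheses survive forcing an element into or out of $S$. Hence the reduction of \cite{JVV86} gives an approximate sampler running in time $\poly(n,\log R,\log(1/\epsilon))$.

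Starting sets for such restricted instances are easy to find. The supports of $f$ and $h$ are the bases of two matroids \cite{BH20}. Given one basis, we can test a set for independence with $O(k^2)$ evaluations, by exchanging its elements into the basis one at a time. The greedy algorithm then finds a starting set, or shows that the restricted function is zero.

\subsection{Planting and Intermediate Sampling}

For a positive vector $m$ of rates, $T\sim\Poi(m)$ denotes independent Poisson variables with means $m_i$.

\begin{lemma}\label{lem:planting}
Let $Y\sim\pi$ be a random subset of a finite set, and let $T\sim\Poi(m)$ be independent of it. Let $Q$ be the law of $T$, let $Q_\pi$ be the law of $T+\one_Y$, and put $\Delta=\|Q_\pi-Q\|_{\mathrm{TV}}$.
\begin{enumerate}
\item We have $Q_\pi(N)=g_\pi(N/m)Q(N)$, and the law of $Y$ given $T+\one_Y=N$ is $(N/m)\star\pi$.
\item For $\lambda=T/m$, we have $\E|g_\pi(\lambda)-1|=2\Delta$, and a sample of $\lambda\star\pi$ is within distance $\Delta$ of $\pi$.
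\item If $Y$ is $q$-spread, then $\DKL(Q_\pi\,\|\,Q)\le\E\sum_{i\in Y}\log(1+q_i/m_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed set $B$, the formula for Poisson probabilities gives
\begin{equation}\label{eq:shift}
\P[T+\one_B=N]=(N/m)^B\cdot\P[T=N].
\end{equation}
This proves the first item, and with it the identity in the second. Sampling from $(N/m)\star\pi$ gives exactly $\pi$ when $N\sim Q_\pi$, so it gives a law within $\Delta$ of $\pi$ when $N\sim Q$.

For the last item, apply Jensen's inequality to $T$ and use that $g_\pi$ is multiaffine:
\[ \DKL(Q_\pi\,\|\,Q)=\E\log g_\pi\Big(\frac{T+\one_Y}{m}\Big)\le\E\log g_\pi\Big(\one+\frac{\one_Y}{m}\Big)=\E\log\sum_{B\subseteq Y}\frac{\P_{Y'\sim\pi}[B\subseteq Y']}{m^B}. \]
The final sum is at most $\prod_{i\in Y}(1+q_i/m_i)$.
\end{proof}

We use a Poisson version $M_\mu^m$ of the intermediate sampling chain of \cite{AD20,ADVY22}. From a state $S\in\supp(\mu)$, it does the following:
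\begin{enumerate}
\item Draw $T\sim\Poi(m)$, and set $\lambda=(T+\one_S)/m$.
\item Move to a sample of $\lambda\star\mu$.
\end{enumerate}
By the first item of Lemma~\ref{lem:planting}, $\mu$ is stationary. The vector $T$ is generated by a Poisson number of independent draws proportional to $m$, with mean $\sum_im_i$. After $O(n)$ preprocessing, each draw takes $O(\log n)$ time.

\section{Intermediate Sampling from Marginals}

\subsection{Partially Agreeing Pairs}

Let $\mu\propto fh$ be a log-concave intersection. For $w\in\R_{\ge0}^n$ and sets $U,V$ of equal size, which may intersect, define
\[ Z_w(U,V)=\sum_{\substack{I\subseteq[n]\setminus(U\cup V)\\ |I|=k-|U|}}w^If(I\cup U)\,h(I\cup V),\qquad \Phi_w(a,b)=\sum_{|U|=|V|}Z_w(U,V)\,a^Ub^V. \]

\begin{proposition}\label{prop:pairs}
The polynomial $P_w(a,y)=\sum_{|U|=|V|}Z_w(U,V)\,a^Uy^{[n]\setminus V}$ belongs to $\mathcal L$. In particular, for every fixed $b\ge0$, the function $\Phi_w(\cdot,b)$ is log-concave on $\R_{\ge0}^n$.
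\end{proposition}
\begin{proof}
The polynomial $g_f(a+wy)\,g_{h^*}(y)$ is in $\mathcal L$. Its terms are
\[ f(I\cup U)\,a^Uw^Iy^I\cdot h(B)\,y^{[n]\setminus B}, \]
with $I$ and $U$ disjoint. Such a term is multiaffine exactly when $I\subseteq B$. In that case its monomial is $a^Uy^{[n]\setminus V}$, where $V=B\setminus I$. So $P_w$ is the multiaffine part of this polynomial. For $b>0$ we have $\Phi_w(a,b)=b^{[n]}P_w(a,1/b)$, and the case $b\ge0$ follows by taking limits.
\end{proof}

\subsection{Domain Sparsification via Layers}

In the rest of this section, $\mu$ and $p$ are as in Theorem~\ref{thm:main}. The next lemma takes the place of entropic independence. We prove it in Section~\ref{sec:entropy}.

\begin{lemma}\label{lem:entropy}
Let $S\sim\mu$, and let $A\subseteq S$ be any function of $S$. Put $x_i=\P[i\in A]$ and $s=\E|A|$. If $s>0$, then
\[ H(A)\ge\sum_ix_i\log\frac1{p_i}-s\log\frac{2e^3k}{s}. \]
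\end{lemma}

We apply it to cores produced by the following procedure, cf.\ \cite{GPW17,KZ22}.

\begin{lemma}\label{lem:peeling}
For every random set $X\subseteq[n]$ and every $r\in\R_{>0}^n$, there is a function $A\subseteq X$ of $X$ such that:
\begin{enumerate}
\item If $C\ne\emptyset$ and $\P[A=C]>0$, then $\P[A=C]\ge r^C$.
\item If $C\ne\emptyset$, then $\P[A=C,\ B\subseteq X\setminus A]\le r^B\cdot\P[A=C]$ for all $B$.
\item $\P[A=\emptyset,\ B\subseteq X]\le r^B$ for all $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\mathcal F=\supp(X)$. Call a nonempty set $C$ heavy if $\P[X\in\mathcal F,\ C\subseteq X]\ge r^C$. While there is a heavy set, choose an inclusion-maximal one $C$, assign $A=C$ to all members of $\mathcal F$ that contain $C$, and remove them from $\mathcal F$. Each round shrinks $\mathcal F$, and no set is chosen twice. Assign $A=\emptyset$ to the members left at the end.

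The first item holds because $C$ was heavy when chosen. For the second, we may assume that $C$ was chosen and that $B$ is nonempty and disjoint from $C$. At that moment $C\cup B$ was not heavy, so the probability is less than $r^Br^C\le r^B\cdot\P[A=C]$. The third holds because no set is heavy at the end.
\end{proof}

\begin{proposition}\label{prop:layers}
A sample $S\sim\mu$ can be partitioned, as a function of $S$, into finitely many layers $L_1,\dots,L_J$ such that
\[ \E|L_j|\le220\,k\,2^{-j}\qquad\text{and}\qquad\P[B_j\subseteq L_j\text{ for all }j]\le\prod_j(2^{j+1}p)^{B_j} \]
for all sets $B_1,\dots,B_J$.
\end{proposition}
\begin{proof}
Let $A_0=S$. For $j\ge1$, obtain $A_j$ from $X=A_{j-1}$ by Lemma~\ref{lem:peeling} with $r=2^jp$, and let $L_j=A_{j-1}\setminus A_j$. Once $2^J\min_ip_i>1$, the first item of that lemma forces $A_J=\emptyset$.

Fix $j\ge1$, let $x$ be the marginals of $A_j$, and let $s=\E|A_j|$. The outcome $\emptyset$ contributes at most $\P[A_j\ne\emptyset]\le s$ to $H(A_j)$, since $u\log(1/u)\le1-u$. Bounding the other outcomes by the first item of Lemma~\ref{lem:peeling}, we get
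\[ H(A_j)\le\sum_ix_i\log\frac1{p_i}-s\log2^j+s. \]
Comparing with Lemma~\ref{lem:entropy} gives $s\le2e^4k2^{-j}\le110\,k2^{-j}$. This bound also holds for $j=0$. As $L_j\subseteq A_{j-1}$, the first claim follows.

For the second, let $d$ be the largest index with $B_d\ne\emptyset$. For $j\le d$, let $E_j$ be the event that $B_l\subseteq L_l$ for all $j\le l\le d$. If $j<d$, then $E_{j+1}$ is determined by $A_j$, and it implies $A_j\ne\emptyset$. Summing the second item of Lemma~\ref{lem:peeling} over the relevant values of $A_j$ gives
\[ \P[E_j]\le(2^jp)^{B_j}\cdot\P[E_{j+1}]. \]
The second and third items together give $\P[E_d]\le2(2^dp)^{B_d}\le(2^{d+1}p)^{B_d}$. Multiplying these inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\ge2$ and $\ell=\lceil\log_2t\rceil$. Divide the sampling budget among the layers by setting
\[ t_j=\frac{t}{2\ell}\quad(j\le\ell),\qquad t_{\ell+d}=\frac{t}{2^{d+1}}\quad(d\ge1). \]
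Then $\sum_{j\le J}t_j\le t$. The labeled set $Y=\{(i,j):i\in L_j\}$ is $q$-spread with $q_{(i,j)}=2^{j+1}p_i$. Apply Lemma~\ref{lem:planting} to $Y$ with rates $m_{(i,j)}=t_jp_i$.

Summing the counts over the labels $j$, and adding independent Poisson counts for the unused budget, maps the two laws in that lemma to $Q_\mu$ and $Q=\Poi(tp)$. By the data processing inequality,
\begin{align*}
\DKL(Q_\mu\,\|\,Q)&\le\sum_{j\ge1}220\,k\,2^{-j}\log\Big(1+\frac{2^{j+1}}{t_j}\Big)\\
&\le\frac{880\,k\ell^2}{t}+\frac{220\,k}{t}\sum_{d\ge1}2^{-d}\log(1+2^{2d+3})=O\Big(\frac{k\log^2t}{t}\Big).
\end{align*}
Here we used $\log(1+u)\le u$ for $j\le\ell$, and $t\le2^\ell\le2t$ for $j>\ell$. Let $t$ be a sufficiently large constant multiple of $k\epsilon^{-2}\log^2(k/\epsilon)$. Pinsker's inequality gives $\|Q_\mu-Q\|_{\mathrm{TV}}\le\epsilon/2$, and Lemma~\ref{lem:planting} yields the second and third claims. The expected number of draws is $t\sum_ip_i=O(tk)$, which gives the first.
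\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}\label{sec:entropy}

We first show that one vector of total mass $k$ controls all conditionings of $b\star h$ at once. This is the only place where we need more about $h$ than Definition~\ref{def:intersection} provides. For matroids, the vector is Fujishige's lexicographically optimal base \cite{Fuj80}.

\begin{lemma}\label{lem:contractions}
Let $h$ be the indicator of the bases of a rank $k$ matroid, or a Strongly Rayleigh measure on $\binom{[n]}{k}$. For every $b\in\R_{>0}^n$ there is $\gamma\in\R_{\ge0}^n$ with $\sum_i\gamma_i=k$ such that, for all disjoint $I,A$ with $|I|+|A|=k$,
\[ h(I\cup A)\,b^A\le\gamma^A\sum_{V\subseteq[n]\setminus I,\ |V|=|A|}h(I\cup V)\,b^V. \]
\end{lemma}
\begin{proof}
Only sets with $h(I\cup A)>0$ matter. If $h$ is Strongly Rayleigh, let $\gamma$ be the marginals of $b\star h$. The claim says that $\P_{S\sim b\star h}[A\subseteq S\mid I\subseteq S]\le\gamma^A$. It follows by conditioning on the elements of $A$ one at a time.

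For a matroid, set $\gamma_i=0$ on loops and discard them. Let $\gamma$ maximize $\sum_i\gamma_i\log(b_i/\gamma_i)$ over the basis polytope. Each summand has infinite slope at $0$, so $\gamma>0$. Put $\sigma=b/\gamma$. The coordinate sum is constant on the polytope, so first-order optimality says that $\gamma$ maximizes the linear function $y\mapsto\sum_iy_i\log\sigma_i$ there. Hence $\gamma$ is the marginal vector of a random basis $B$ that always maximizes $\sigma^B$.

Fix a basis $I\cup A$. By the multiple exchange property \cite{Gre73}, each basis $B$ has a subset $V$ for which both $I\cup V$ and $(B\setminus V)\cup A$ are bases. Counting elements shows that both unions are disjoint. Maximality of $B$ gives $\sigma^V\ge\sigma^A$. The marginals $y$ of the random set $V$ satisfy $y\le\gamma$. Apply Lemma~\ref{lem:jensen} to the basis generating polynomial $G$ of the contraction by $I$:
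\[ \log G(b)\ge\sum_iy_i\log\frac{b_i}{y_i}\ge\sum_iy_i\log\sigma_i=\E\log\sigma^V\ge\log\frac{b^A}{\gamma^A}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Scale $f$ so that $\mu=fh$, and set
\[ w=\frac{p}{p+x},\qquad u=\one-w=\frac{x}{p+x}. \]
We bound $\E\log Z_w(A,A)$ from both sides.

For the lower bound, every possible value $C$ of $A$ satisfies
\[ Z_w(C,C)=\sum_{S\supseteq C}\mu(S)\,w^{S\setminus C}\ge\P[A=C]\cdot\E[w^S\mid A=C]. \]
Taking logarithms and using Jensen's inequality gives
\begin{equation}\label{eq:lower}
\E\log Z_w(A,A)\ge-H(A)-\sum_i\P[i\in S]\log\Big(1+\frac{x_i}{p_i}\Big)\ge-H(A)-s.
\end{equation}

For the upper bound, fix $b>0$, and fix $a\ge0$ that is positive wherever $x$ is. Let $\gamma$ be given by Lemma~\ref{lem:contractions} for $b$. Write $\Phi_w(z,b)=\sum_UG_Uz^U$, so that $G_U=\sum_VZ_w(U,V)b^V$. Multiply the inequality of Lemma~\ref{lem:contractions} by $w^If(I\cup A)$ and sum over $I$. This gives
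\[ Z_w(A,A)\,b^A\le\gamma^AG_A. \]
By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:jensen},
\[ \E\log G_A\le\log\Phi_w(a,b)-\sum_ix_i\log(a_i/x_i). \]
Also $\sum_ix_i\log(\gamma_i/x_i)\le s\log(k/s)$ by concavity of the logarithm. Together, these three bounds give
\begin{equation}\label{eq:upper}
\E\log Z_w(A,A)\le s\log\frac ks+2\sum_ix_i\log x_i+\log\frac{\Phi_w(a,b)}{a^xb^x}.
\end{equation}

The vector $\gamma$ no longer appears, and we are free to optimize over $a$ and $b$. Apply Lemma~\ref{lem:capacity} to the polynomial $P_w(ua',y)$ in the variables $a',y$. The sum of coefficients in that lemma is
\[ \sum_Uu^UZ_w(U,U)=\sum_S\mu(S)\,(u+w)^S=1. \]
With $a=ua'$ and $b=1/y$ we have
\[ \frac{P_w(ua',y)}{(a')^xy^{\one-x}}=u^x\cdot\frac{\Phi_w(a,b)}{a^xb^x}. \]
Since $x\le p$, we have $u\ge x/(2p)$. Therefore
\[ \inf_{a,b}\log\frac{\Phi_w(a,b)}{a^xb^x}\le\sum_ix_i\log\frac{e^2}{x_iu_i}\le\sum_ix_i\log\frac{2e^2p_i}{x_i^2}. \]
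Substituting into \eqref{eq:upper} and comparing with \eqref{eq:lower}, we conclude that
\[ -H(A)-s\le s\log\frac{2e^2k}{s}+\sum_ix_i\log p_i.\qedhere \]
\end{proof}

\section{Preprocessing and Amortized Sampling}

In this section $\mu\propto fh$ is any log-concave intersection. Define
\[ K(U,V)=\frac{Z_\one(U,V)}{Z_\one(\emptyset,\emptyset)}, \]
so that $K(B,B)=\P_{S\sim\mu}[B\subseteq S]$. We also write $K$ for the $n\times n$ matrix with entries $K_{ij}=K(\{i\},\{j\})$. Its diagonal consists of the marginals of $\mu$, and its trace is $k$.

\subsection{Rank One Domination}

\begin{lemma}\label{lem:matrix}
The matrix $K$ has the following properties.
\begin{enumerate}
\item The matrix product $K^2$ satisfies $K^2\le(4k-2)K$ entrywise.
\item If $a,b\ge0$ satisfy $a_jb_j\ge K_{jj}$ for all $j$, then $K_{il}\le4(Kb)_i(K^\top a)_l$ for all $i,l$.
\item If $b,c>0$ satisfy $K_{ij}\le b_ic_j$ for all $i,j$, then $K(U,V)\le(es)^sb^Uc^V$ whenever $|U|=|V|=s$.
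\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$ and $l$, possibly equal. For each $j$, put
\[ X_j=K(\{i,j\},\{j,l\}),\qquad Y_j=K_{il}K_{jj},\qquad W_j=K_{ij}K_{jl}, \]
except that $X_j=0$ when $j\in\{i,l\}$. We first show that
\begin{equation}\label{eq:three}
X_j^2+Y_j^2+W_j^2-2X_jY_j-2X_jW_j-2Y_jW_j\le0.
\end{equation}
This is the standard three-term inequality for log-concave quadratics, cf.\ \cite{BH20,ALOVV21}.

If $j\in\{i,l\}$, then $Y_j=W_j$ and equality holds. Otherwise, start from $P_\one/Z_\one(\emptyset,\emptyset)$. Set all $a$-variables other than $a_i,a_j$ to zero, and differentiate in all $y$-variables other than $y_j,y_l$. We obtain
\[ y_jy_l+K_{il}a_iy_j+K_{ij}a_iy_l+K_{jl}a_jy_j+K_{jj}a_jy_l+X_ja_ia_j\in\mathcal L. \]
Its $4\times4$ Hessian has trace zero and at most one positive eigenvalue, so its determinant is nonpositive. That determinant is the left side of \eqref{eq:three}.

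Each set $I$ in the definition of $Z_\one(\{i\},\{l\})$ has $k-1$ elements, so
\[ \sum_jX_j=(k-1)K_{il},\qquad\text{while}\qquad\sum_jY_j=kK_{il}. \]
Inequality \eqref{eq:three} can be written as $|W_j-X_j-Y_j|\le2\sqrt{X_jY_j}$. Hence $W_j\le2X_j+2Y_j$, and summing over $j$ proves the first item.

It can also be written as $|X_j-Y_j-W_j|\le2\sqrt{Y_jW_j}$. Hence $Y_j-X_j\le2\sqrt{Y_jW_j}$, and summing gives
\[ K_{il}\le2\sqrt{K_{il}}\sum_j\sqrt{K_{jj}K_{ij}K_{jl}}\le2\sqrt{K_{il}}\sum_j\sqrt{K_{ij}b_j}\sqrt{a_jK_{jl}}. \]
The Cauchy--Schwarz inequality now proves the second item.

Finally, for fixed $y\ge0$, the function $z\mapsto\sum_{U,V}K(U,V)z^Uy^V$ is log-concave by Proposition~\ref{prop:pairs}. At $z=0$ it has value $1$ and gradient $Ky$, so it is at most $\exp(z^\top Ky)$. For $s\ge1$, take $z=\one_U/b$ and $y=\one_V/(sc)$. Then $z^\top Ky\le s$, and keeping only the term indexed by $(U,V)$ proves the third item.
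\end{proof}

\begin{definition}
A \emph{certificate} for $(f,h)$ is a pair $b,c\in\R_{>0}^n$ such that, with $q=bc$,
\[ Kb\le11k\,b,\qquad K_{ij}\le b_ic_j\ \text{ for all }i,j,\qquad\min_iq_i\ge\frac1n,\qquad\sum_iq_i\le400k^3. \]
\end{definition}

We construct certificates in Section~\ref{sec:cooling}. First we show what they are good for. The next proof follows the Jensen argument of \cite{ADVY22}, with Lemma~\ref{lem:matrix} in place of entropic independence.

\begin{proposition}\label{prop:mixing}
Given a certificate, let $m=60k\,q$. Then $M_\mu^m(S,S')\ge\mu(S')/2$ for all $S,S'\in\supp(\mu)$. Consequently, the chain is within distance $2^{-j}$ of $\mu$ after $j$ steps.
\end{proposition}
\begin{proof}
Drop $\one_S$ from the numerator of the transition probability, apply \eqref{eq:shift}, and use convexity of $1/z$:
\[ \frac{M_\mu^m(S,S')}{\mu(S')}\ge\E\Bigg[\frac{(T/m)^{S'}}{g_\mu\big(\frac{T+\one_S}{m}\big)}\Bigg]=\E\Bigg[\frac1{g_\mu\big(\frac{T+\one_S+\one_{S'}}{m}\big)}\Bigg]\ge\frac1{g_\mu\big(\one+\frac{\one_S+\one_{S'}}{m}\big)}. \]
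By the third item of Lemma~\ref{lem:matrix}, the last denominator is at most
\[ \sum_{B\subseteq S\cup S'}K(B,B)\Big(\frac2m\Big)^B\le\sum_{s\ge0}\binom{2k}{s}\Big(\frac{2es}{60k}\Big)^s\le\sum_{s\ge0}\Big(\frac{4e^2}{60}\Big)^s\le2. \]
Thus any two copies of the chain can be coupled to meet with probability $1/2$ in each step.
\end{proof}

\begin{remark}
A certificate shows that $\mu$ is $(ekq)$-spread. With rates $tp$, Lemma~\ref{lem:planting} then bounds the divergence by $\sum_iekq_i/t=O(k^4/t)$. So the conclusions of Theorem~\ref{thm:main} hold for every log-concave intersection, with $O(k^5/\epsilon^2)$ draws.
\end{remark}

\begin{lemma}\label{lem:entries}
Suppose that we have a certificate and can draw elements proportionally to $q$. For any $i,j$, we can estimate $\kappa_{ij}=K_{ij}/(b_ic_j)\in[0,1]$ to additive error $\eta$, with probability at least $1-\delta$, in time $\poly(k,1/\eta,\log(nR/\delta))$.
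\end{lemma}
\begin{proof}
Let $T\sim\Poi(tq)$ and $\lambda=T/(tq)$, where $t\ge ek^2$. Let $(U,V)$ be either $(\emptyset,\emptyset)$ or $(\{i\},\{j\})$, and put $F(\lambda)=Z_\lambda(U,V)/Z_\one(\emptyset,\emptyset)$. This polynomial is multiaffine, so its mean is $F(\one)=K(U,V)\le b^Uc^V$.

Write $\partial_B=\prod_{l\in B}\partial_l$. The derivative $\partial_BF(\one)$ equals $K(U\cup B,V\cup B)$ if $B$ avoids $U\cup V$, and is zero otherwise. By Lemma~\ref{lem:matrix}, it is at most $ek\,b^Uc^V(ekq)^B$. Expanding $F$ around $\one$, we get
\begin{align*}
\Var F(\lambda)=\sum_{B\ne\emptyset}\frac{(\partial_BF(\one))^2}{(tq)^B}&\le ek\,b^Uc^V\sum_{B\ne\emptyset}\partial_BF(\one)\Big(\frac{ek}{t}\Big)^{|B|}\\
&\le ek\,(b^Uc^V)^2\Big(\Big(1+\frac{ek}t\Big)^k-1\Big)=O\Big(\frac{k^3}{t}\Big)(b^Uc^V)^2.
\end{align*}
Take $t$ to be a large constant multiple of $k^3/\eta^2$. By Chebyshev's inequality, with probability at least $0.9$,
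\[ \Big|\frac{Z_\lambda(\{i\},\{j\})}{Z_\lambda(\emptyset,\emptyset)}-K_{ij}\Big|\le\frac\eta2\,b_ic_j. \]

With probability at least $0.99$, the number of draws is $O(tk^3)$, and we abandon the attempt otherwise. The numerator and denominator are then sums of the form in Theorem~\ref{thm:base}, on ground sets of size $\poly(k/\eta)$. Since $1/n\le q_l\le400k^3$, the logarithms of their coefficient ratios are $\poly(k,\log(nR/\eta))$. Estimate both to relative error $\eta/8$, and take the median of $O(\log(1/\delta))$ independent attempts.
\end{proof}

\subsection{Maintaining a Certificate under Cooling}\label{sec:cooling}

The next lemma turns a certificate into one that has room to spare.

\begin{lemma}\label{lem:refresh}
Given a certificate $(b,c)$, in time $n\cdot\poly(k,\log(nR/\delta))$ and with probability at least $1-\delta$, we can compute $b',c'>0$ such that
\[ Kb'\le4k\,b',\qquad K_{ij}\le b'_ic'_j,\qquad b'_ic'_i\ge\frac1n,\qquad\sum_ib'_ic'_i\le145k^3. \]
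We also obtain numbers $d_j\ge K_{jj}$ with $\sum_jd_j\le2k$.
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_iq_i\le400k^3$. By Lemma~\ref{lem:entries} and Hoeffding's inequality, any weighted average of a row or column of $\kappa$ can be estimated to additive error $1/\poly(k)$ by sampling entries. Adding the error bound makes the estimate one-sided. We use $3n$ such estimates, in three rounds. The sampling weights for a round are prepared once, in $O(n)$ time.

First, $(Kb)_i=b_i\sum_jq_j\kappa_{ij}$. So we can compute $b'$ with
\[ b+Kb\le b'\le2b+Kb\le13k\,b. \]
By the first item of Lemma~\ref{lem:matrix},
\[ Kb'\le2Kb+K^2b\le4k\,Kb\le4k\,b'. \]

Second, $K_{jj}=q_j\kappa_{jj}$. So we can compute $d$ with $K_{jj}\le d_j\le K_{jj}+q_j/\Sigma$. Then $\sum_jd_j\le k+1\le2k$. Put $a=d/b'$.

Third, $(K^\top a)_l=c_l\sum_ja_jb_j\kappa_{jl}$, where $\sum_ja_jb_j\le2k$. So we can compute $\sigma$ with
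\[ K^\top a\le\sigma\le K^\top a+\frac{c}{13\Sigma}. \]
Set $c'_l=16k\,\sigma_l+1/(nb'_l)$. The second item of Lemma~\ref{lem:matrix} gives $K_{il}\le4(Kb')_i(K^\top a)_l\le b'_ic'_l$. Finally, $a^\top Kb'\le4k\sum_jd_j\le8k^2$, so
\[ \sum_lb'_lc'_l\le16k\,(a^\top Kb'+k)+1\le145k^3.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Scale $f$ and $h$ so that $f(S_0)=h(S_0)=1$, and hence $f,h\le R$. For $\tau\in(0,1]$, let
\[ f_\tau(S)=\tau^{|S\setminus S_0|}f(S),\qquad\mu_\tau\propto f_\tau h. \]
Each $\mu_\tau$ is a log-concave intersection, and its partition function is at least $1$.

We start at $\tau_0=n^{-k-1}R^{-3}$. In the sum defining $K_{ij}$ for $(f_{\tau_0},h)$, the terms with $I\cup\{i\}\ne S_0$ add up to at most $\xi:=n^k\tau_0R^2=1/(nR)$. The term with $I\cup\{i\}=S_0$ is present only if $i\in S_0$ and $j\notin S_0\setminus\{i\}$. Therefore
\[ K_{ij}\le\begin{cases}\one[i=j]+\xi&\text{if }i,j\in S_0,\\ R+\xi&\text{if }i\in S_0,\ j\notin S_0,\\ \xi&\text{if }i\notin S_0.\end{cases} \]
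Take $(b_i,c_i)=(1,2)$ for $i\in S_0$, and $(b_i,c_i)=(\xi/2,2R)$ otherwise. Then $K_{ij}\le b_ic_j$, each $q_i$ is $2$ or $1/n$, and $\sum_iq_i\le2k+1$. Moreover $(Kb)_i\le3$ for $i\in S_0$, and $(Kb)_i\le\xi(k+1)\le4kb_i$ otherwise. So $(b,c)$ is a certificate.

Suppose that we have a certificate at $\tau$. Compute $(b',c')$ by Lemma~\ref{lem:refresh}, and move to $\tau'=\min\{1,(1+1/k)\tau\}$. Since $f_\tau\le f_{\tau'}\le ef_\tau$, every entry of $K$ grows by a factor of at most $e$. As $4e\le11$ and $145e\le400$, the pair $(b',ec')$ is a certificate at $\tau'$.

We reach $\tau=1$ after $r=O(k^2\log n+k\log R)$ stages. The logarithm of the coefficient ratio of $f_\tau$ is $\poly(k,\log(nR))$ throughout. Run Lemma~\ref{lem:refresh} once more at $\tau=1$, and allow each call failure probability $\delta/(r+1)$. The total time is as claimed. The marginal estimates are $p_i=d_i+1/n$, and Proposition~\ref{prop:mixing} gives rates of total mass $O(k^4)$.

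To produce a sample, run $\lceil\log_2(2/\epsilon)\rceil$ steps of $M_\mu^m$ from $S_0$. Except with probability $\epsilon/4$, every step involves $O(k^4+\log(1/\epsilon))$ elements. Implement the steps by the sampler that follows Theorem~\ref{thm:base}, with total error $\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counting}]
Keep the certificates of all stages, so that every $\mu_\tau$ in the schedule can be sampled in time $\poly(k,\log(nR/\epsilon))$. Let $Z(\tau)=\sum_Sf_\tau(S)h(S)$. Then
\[ \frac1{Z(\tau_0)}=\mu_{\tau_0}(S_0)\ge\frac1{1+\xi}\ge\frac12,\qquad\frac{Z(\tau')}{Z(\tau)}=\E_{S\sim\mu_\tau}\big[(\tau'/\tau)^{|S\setminus S_0|}\big], \]
and the last random variable lies in $[1,e]$. Each of these $r+1$ quantities can be estimated to relative error $\epsilon/(4r+4)$ from $\poly(r)/\epsilon^2$ samples. Together they determine $Z(1)$.

For two matroids we have $R=1$. The augmenting path algorithm finds a common basis $S_0$, or shows that there is none, in time $n\cdot\poly(k)$.
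\end{proof}

\section{Lower Bounds on Intermediate Sampling}\label{sec:lower}

The first two bounds concern uniformly random perfect matchings of bipartite multigraphs, that is, common bases of two partition matroids. We begin with sampling from the marginals. The bound below, modeled on \cite{GKK09}, holds however the sampled elements are reweighted.

\begin{proposition}
For infinitely many $k$, there is a bipartite multigraph with $k$ vertices on each side and a value $t=\Omega(k/\log k)$ with the following property. If $p$ is the vector of exact marginals, then the support of $T\sim\Poi(tp)$ has expected size $\Omega(k^2/\log k)$, but it contains a perfect matching with probability at most $1/2$.
\end{proposition}
\begin{proof}
Let $\ell\ge2$ and $D=2^{\ell-1}$. Join two vertices by $D$ internally disjoint paths with $2\ell-1$ edges each. A perfect matching takes the $\ell$ odd edges of one path and the $\ell-1$ even edges of all the others. Thus $k=1+D(\ell-1)$, and each odd edge has marginal $1/D$.

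Replace every edge by $D$ parallel copies, and let $t=D/2$. All rates are at most $1/2$, so the expected support size is $\Omega(tk)$. Some copy of a given odd edge is drawn with probability at most $1/2$. Hence the probability that some path has all its odd edges represented is at most $D2^{-\ell}=1/2$.
\end{proof}

Next we allow arbitrary rates and many rounds. Let $\mu$ be the distribution from the introduction: a random perfect matching of a cycle of length $2k$, with every edge replaced by $r$ parallel copies.

\begin{proposition}
Let $m$ be any positive rates, let $D=\sum_im_i$, and put $\theta=\exp(-k^2/(8D+8k))$. For $T\sim\Poi(m)$ we have $\E\sqrt{g_\mu(T/m)}\le\sqrt2\,\theta$. Moreover, $M_\mu^m$ needs at least $1/(2\theta^2)$ steps to come within distance $1/4$ of $\mu$ from its worst starting state.
\end{proposition}

In particular, with $o(k^2)$ draws the estimate $g_\mu(T/m)$ tends to $0$ in probability.

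\begin{proof}
For a parallel class $C$, let $X_C=\frac1r\sum_{i\in C}T_i/m_i$. Let $G_0$ and $G_1$ be the products of $X_C$ over the even and the odd classes. They are independent, and $g_\mu(T/m)=(G_0+G_1)/2$.

Let $N=\sum_{i\in C}T_i$, which is Poisson with mean $m_C=\sum_{i\in C}m_i$. We have $\E[X_C\mid N]=N/m_C$. By \eqref{eq:shift} and Jensen's inequality,
\[ \Cov(\sqrt N,N)=m_C\,\E\big[\sqrt{N+1}-\sqrt N\big]\ge\frac{m_C}{2\sqrt{m_C+1}}. \]
By Cauchy--Schwarz, $\Var\sqrt N\ge m_C/(4m_C+4)$, and so
\[ \big(\E\sqrt{X_C}\big)^2\le\frac{(\E\sqrt N)^2}{m_C}\le1-\frac1{4(m_C+1)}. \]
Over the $k$ classes of either parity, $\sum_C1/(m_C+1)\ge k^2/(D+k)$. Hence $\E\sqrt{G_0}\le\theta$ and $\E\sqrt{G_1}\le\theta$, which proves the first claim.

By Lemma~\ref{lem:planting}, the probability that a step of the stationary chain goes from an even matching to an odd one is
\[ \E\Big[\frac{G_0G_1}{2(G_0+G_1)}\Big]\le\frac14\,\E\sqrt{G_0G_1}\le\frac{\theta^2}4, \]
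where $0/0$ is read as $0$. So a chain started from a uniformly random even matching is at an odd matching after $j$ steps with probability at most $j\theta^2/2$. To be within distance $1/4$ of $\mu$, this probability must be at least $1/4$.
\end{proof}

Finally, log-concavity of $f$ cannot be relaxed to $\frac12$-fractional log-concavity. We use the construction behind the oracle lower bound for matroid parity \cite{JK82}. Let $k\ge4$ be even and divide $n$. Split $[n]$ into blocks of size $k$, and split each block into pairs. Let $f$ be the indicator of the unions of $k/2$ pairs. This is a blow-up of a uniform matroid, so it is $\frac12$-fractionally log-concave \cite{ADVY22}.

Two distinct unions of pairs share at most $k-2$ elements. Hence there is a sparse paving matroid whose non-bases are exactly the unions of pairs that are not blocks. Under this constraint, $\mu$ is uniform over the $n/k$ blocks. For fixed $k$, sampling from its marginals needs $\Omega(n^{1-1/k})$ elements \cite{ADVY22}.

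\section{Missing Proofs}\label{sec:proofs}

For completeness we prove Lemma~\ref{lem:capacity}, by the induction of \cite{AOV21}.

\begin{proof}
Consider first a log-concave polynomial $F(a,y)=c_0+c_1a+c_2y+c_3ay$ with nonnegative coefficients. We claim that for $x\in[0,1]$,
\begin{equation}\label{eq:bivariate}
\inf_{a,y>0}\frac{F(a,y)}{a^xy^{1-x}}\le\Big(\frac{e^2}{x}\Big)^x(c_1+c_2).
\end{equation}
For $x\in\{0,1\}$, send one variable to $0$ and then the other to $\infty$. So let $0<x<1$.

We have $c_0c_3\le2c_1c_2$. This is trivial if $c_0=0$, and otherwise it follows from the Hessian of $\log F$ at the origin. We use only this inequality. By increasing $c_1,c_2$ and then $c_0$ arbitrarily little, we may therefore assume that all three are positive. Choose
\[ a=\frac{c_0}{c_1}\cdot\frac{x}{1-x},\qquad y=\frac{c_0}{c_2}\cdot\frac{1-x}{x}. \]
Then $F(a,y)\le c_0\big(1+\frac1{x(1-x)}\big)$, and so
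\[ \frac{F(a,y)}{a^xy^{1-x}}\le\frac{1+x(1-x)}{x^x(1-x)^{1-x}}\cdot\Big(\frac{c_1}{x}\Big)^x\Big(\frac{c_2}{1-x}\Big)^{1-x}. \]
The last two factors multiply to at most $c_1+c_2$, by the weighted AM--GM inequality. Both $1+x(1-x)$ and $(1-x)^{-(1-x)}$ are at most $e^x$. This proves \eqref{eq:bivariate}.

Now let $P'=(\partial_{a_n}+\partial_{y_n})P\big|_{a_n=y_n=0}$, which is multiaffine and belongs to $\mathcal L$. For any positive values of the other variables, $P$ is a polynomial of the above form in $(a_n,y_n)$, with $c_1+c_2=P'$. Hence the infimum in the lemma for $P$ is at most $(e^2/x_n)^{x_n}$ times the one for $P'$. After $n$ such steps we are left with a constant, namely the sum of the coefficients of the monomials $a^Uy^{[n]\setminus U}$.
\end{proof}

\section{Conclusion}

High-dimensional expansion is not needed for domain sparsification to a size independent of $n$. A matroid constraint can destroy the entropic independence of a log-concave distribution, and still $\tilde O(k^2)$ elements drawn from the marginals represent it.

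Two quantitative questions remain. Our nearly optimal bound holds for matroid and Strongly Rayleigh constraints, and has polynomial dependence on $1/\epsilon$. Our chain with logarithmic dependence covers all log-concave intersections, but uses $O(k^4)$ elements. Can one scheme achieve the best of both? It would also be interesting to know how small the factor $\poly(k)$ that multiplies $n$ in the preprocessing time can be made.

\end{document}
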